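\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=3cm]{geometry}

\newtheorem{propo}{Proposition}[section]
\newtheorem{corol}[propo]{Corollary}
\newtheorem{theor}[propo]{Theorem}
\newtheorem{lemma}[propo]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[propo]{Definition}
\theoremstyle{remark}
\newtheorem{remar}[propo]{Remark}
\numberwithin{equation}{section}

\newcommand{\ad}{\mathrm{ad}\,}
\newcommand{\al}{\alpha}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\copr}{\varDelta}
\newcommand{\ff}{\mathcal{F}_\theta}
\newcommand{\fie}{\Bbbk}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\NA}{\mathcal{B}}
\newcommand{\N}{\mathbb{N}_0}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ot}{\otimes}
\newcommand{\rs}{\boldsymbol{\Delta}}
\newcommand{\Wg}{\mathcal{W}}
\newcommand{\ydH}{{}^H_H\mathcal{YD}}

\title[Right coideal subalgebras via derivations and cones]
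{Right coideal subalgebras of Nichols algebras\\ via derivations and cones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Heckenberger and Schneider which
classifies the graded right coideal subalgebras of a Nichols algebra by the
Duflo order on its Weyl groupoid. To a morphism $w$ we attach the largest right
coideal with degrees in the cone $-w(\N^\theta)$. Its behavior under
reflections is read off from the skew derivations of the reflected Nichols
algebra, one of which is a commutator. No formula for the reflected coproduct,
no equivalence of Yetter-Drinfeld categories and no decomposability assumption
is used. Kharchenko's conjecture follows.
\end{abstract}

\maketitle

\section*{Introduction}

A subalgebra $E$ of a Hopf algebra $A$ is a right coideal subalgebra if
$\copr(E)\subset E\ot A$. Heckenberger and Schneider \cite{HS} discovered that
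for quantum Borel algebras, and much more generally for Nichols algebras, the
graded right coideal subalgebras are governed by the Weyl group or Weyl
groupoid. The purpose of this paper is to simplify the proof of their theorem.

\medskip

\textbf{1. Quantized enveloping algebras.}
Let $U^{\ge0}=U^+U^0$ be the Borel part of $U_q(\mathfrak g)$, where
$\mathfrak g$ is semisimple with Weyl group $W$ and $q$ is not a root of unity.
For $w\in W$ let $U^+[w]$ be the span of the PBW monomials belonging to $w$.
The following is \cite[Thm.\,7.3]{HS}, and Thm.~\ref{th:U} below.

\medskip

\noindent\emph{The right coideal subalgebras of $U^{\ge0}$ which contain $U^0$
are the spaces $U^+[w]U^0$, $w\in W$. They are pairwise distinct, and their
inclusions are given by the right Duflo (or weak) order on $W$.}

\medskip

That there are $\#W$ such subalgebras had been conjectured by Kharchenko
\cite{Kh}.

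\medskip

\textbf{2. Nichols algebras.}
Let $H$ be a Hopf algebra with bijective antipode over any field, and
$M=(M_1,\dots,M_\theta)$ a tuple of finite-dimensional irreducible objects in
$\ydH$. Let $\cK(M)$ be the set of $\N^\theta$-graded right coideal subalgebras
in $\ydH$ of the Nichols algebra $\NA(M)$. In Thms.~\ref{th:main} and
\ref{th:finite} we prove:

\medskip

\noindent\emph{Suppose that $M$ admits all reflections. For a morphism $w$ of
the Weyl groupoid $\Wg(M)$ with target $[M]$, let $E^M(w)$ be the largest right
coideal of $\NA(M)$ with degrees in $-w(\N^\theta)$. Then $E^M(w)\in\cK(M)$,
and $E^M(w)\subset E^M(w')$ if and only if $w\le_Dw'$ in the Duflo order. If
$\Wg(M)$ is finite, then every element of $\cK(M)$ has this form, and $\NA(M)$
has a PBW decomposition. Conversely, if $M$ is any tuple with $\cK(M)$ finite,
then $M$ admits all reflections and $\Wg(M)$ is finite.}

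\medskip

This contains the main results \cite[Thms.\,6.12,\,6.15]{HS}. For infinite
$\Wg(M)$ we do not assume, as is done there, that $\NA(M)$ is decomposable, and
we also determine which elements of $\cK(M)$ occur. In \cite[Cor.\,6.17]{HS}
the result is restated for right coideal subalgebras of $\NA(M)\#H$ containing
$H$. For general $H$ this restatement needs an additional condition. We prove
it with that condition in Cor.~\ref{co:bos}, and Rem.~\ref{re:bos} shows that
the condition cannot be dropped.

\medskip

\textbf{3. The proof and earlier work.}
As in \cite{HS}, the starting point is the reflection theorem of
Andruskiewitsch, Heckenberger and Schneider \cite{AHS}, on which the definition
of $\Wg(M)$ rests. It provides a common subalgebra $K$ of $\NA(M)$ and of the
reflected Nichols algebra $\NA(R_i(M))$, but it does not relate the two
coproducts. The main work in \cite{HS} is to compute the second coproduct on
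$K$ \cite[Thms.\,3.2,\,4.2]{HS}. In the later treatment
\cite[Chs.\,12--14]{book} this computation is replaced by a braided monoidal
isomorphism between categories of Yetter-Drinfeld modules over two
bosonizations \cite{HSdual}. The recent extensions \cite{LL,Li} of reflection
theory take the same categorical route.

Those approaches describe the whole reflected Hopf algebra. The classification
needs much less, and our proof has three steps.

\begin{enumerate}
\item Right coideals are detected by skew derivations. On $K$, the $i$-th skew
derivation of $\NA(R_i(M))$ is the commutator with the canonical element of
$M_i\ot M_i^*$, and the others are components of the coproduct of $\NA(M)$. One
induction then matches the right coideal subalgebras on the two sides
(Thm.~\ref{th:tau}).
\item The definition of $E^M(w)$ by a cone involves no reduced expression.
Hence no independence of choices has to be proved, and inclusions are decided
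by looking at degrees.
\item The root system axioms follow by taking the logarithm of a Hilbert series
(Prop.~\ref{pr:ab}). The uniqueness and cancellation results of \cite{HSroot}
for tensor decompositions are not needed.
\end{enumerate}

Apart from basic facts on braided Hopf algebras, the proof for Nichols algebras
quotes two results, both of which precede \cite{HS}: the reflection theorem,
and the length formula of Heckenberger and Yamane \cite{HY}.

Several ideas are borrowed. The bijection in Thm.~\ref{th:tau}, and the plan of
removing one $M_i$ at a time, are from \cite[Sects.\,5,\,6]{HS}. Derivations of
the two kinds in step (1) occur in the proof of the reflection theorem in
\cite[Sect.\,3]{AHS}; the point here is that they suffice to transport coideals
in both directions. Subalgebras defined by restricting the degrees in the
coproduct to a cone are used in \cite{AAH} and \cite{Ba}, and for quantum
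groups the algebra attached to $w$ is described by weight conditions of this
kind in \cite{KKOP}. Step (3) is a variant of the comparison of PBW degrees in
\cite{He,HSroot}.

\section{Weyl groupoids and inversion sets}\label{sec:W}

Let $\al_1,\dots,\al_\theta$ be the standard basis of $\Z^\theta$. We write
$\gamma>0$ if $0\ne\gamma\in\N^\theta$, and $\gamma<0$ if $-\gamma>0$.

A \emph{Cartan scheme} consists of a set $\mathcal X$, involutions
$r_1,\dots,r_\theta$ of $\mathcal X$, and generalized Cartan matrices
$(a^X_{ij})$, $X\in\mathcal X$, with $a_{ij}^{r_i(X)}=a_{ij}^X$. Put
$s_i^X(\al_j)=\al_j-a^X_{ij}\al_i$. The \emph{Weyl groupoid} $\Wg$ has object
set $\mathcal X$ and is generated by the morphisms $s_i=s_i^X:X\to r_i(X)$. Two
morphisms are equal if they have the same source, target and action on
$\Z^\theta$. Let $\Hom(\Wg,X)$ be the set of morphisms with target $X$, and
$\ell(w)$ the least number of factors $s_i$ in an expression for $w$. The
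\emph{Duflo order} on $\Hom(\Wg,X)$ is given by
\[ w\le_Dw'\iff \ell(w')=\ell(w)+\ell(w^{-1}w'). \]

The \emph{real roots} at $X$ are the vectors $w(\al_i)$ with
$w\in\Hom(\Wg,X)$. They form a set $\rs^X=-\rs^X$, with positive part
$\rs^X_+$. Morphisms map real roots to real roots, and
$\rs^X\cap\Z\al_i=\{\pm\al_i\}$ since real roots are primitive vectors. For
$w\in\Hom(\Wg,X)$ let
\[ \Gamma(w)=-w(\N^\theta),\qquad
\Lambda(w)=\rs^X_+\cap\Gamma(w)=\{\beta\in\rs^X_+\mid w^{-1}(\beta)<0\}. \]

\begin{propo}\label{pr:W}
Assume that
\begin{enumerate}
\item[(a)] every real root is positive or negative, and
\item[(b)] every morphism acting trivially on $\Z^\theta$ has equal source and
target.
\end{enumerate}
Then the real roots form a root system in the sense of \cite{HY}, and the
following hold for all $w,w'\in\Hom(\Wg,X)$.
\begin{enumerate}
\item Each $\al_i$ lies in exactly one of $\Lambda(w)$ and $\Lambda(s_iw)$. If
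it lies in $\Lambda(w)$, then $\Lambda(w)=\{\al_i\}\sqcup s_i\Lambda(s_iw)$.
\item $\ell(w)=\#\Lambda(w)$.
\item $w\le_Dw'$ if and only if $\Lambda(w)\subset\Lambda(w')$. In particular,
$\Lambda(w)$ determines $w$.
\end{enumerate}
\end{propo}

\begin{proof}
The map $s_i$ alters only the $i$-th coordinate. So by (a) it changes the sign
of no real root except $\pm\al_i$. This gives (1), and also
\begin{equation}\label{eq:right}
\Lambda(ws_i)=\Lambda(w)\sqcup\{w(\al_i)\}\quad\text{if }w(\al_i)>0.
\end{equation}

Statement (2) holds for every root system by
\cite[Lemma\,8(iii), Thm.\,1]{HY}. In view of (a) and the remarks before the
proposition, only one axiom of a root system remains to be checked: if $i\ne j$
and $\Phi=\rs^X_+\cap(\Z\al_i+\Z\al_j)$ has $m<\infty$ elements, then
$(r_ir_j)^m(X)=X$. We argue as in \cite{HY}. Build the alternating product
$\id_Xs_is_js_i\cdots$ factor by factor, and stop as soon as it makes both
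$\al_i$ and $\al_j$ negative. By induction, the simple root of the last factor
has negative image. So until we stop, the simple root of the next factor has
positive image, and by \eqref{eq:right} each step adds one element of $\Phi$ to
$\Lambda$. Hence we do stop, at a product $u$ with $\Lambda(u)=\Phi$, and $u$
has $m$ factors. Starting with $s_j$ gives in the same way a product $v$ of $m$
factors with $\Lambda(v)=\Phi$. Then $v^{-1}u$ and its inverse preserve
positivity of roots, so $v^{-1}u$ permutes $\al_1,\dots,\al_\theta$. It acts
trivially modulo $\Z\al_i+\Z\al_j$ and has determinant $1$, so it acts
trivially. By (b), $u$ and $v$ have the same source, that is,
$(r_ir_j)^m(X)=X$.

Finally, $w$ maps $\Lambda(w^{-1}w')$ bijectively onto the union of
$\Lambda(w')\setminus\Lambda(w)$ and $-(\Lambda(w)\setminus\Lambda(w'))$.
Therefore (2) yields
\[ \ell(w)+\ell(w^{-1}w')-\ell(w')=2\,\#(\Lambda(w)\setminus\Lambda(w')), \]
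which proves (3).
\end{proof}

\section{Nichols algebras and skew derivations}\label{sec:NA}

Fix a field $\fie$ and a Hopf algebra $H$ over $\fie$ whose antipode $S$ is
bijective. The braiding of $\ydH$ and its inverse are
\[ c(x\ot y)=x_{(-1)}\cdot y\ot x_{(0)},\qquad
c^{-1}(y\ot x)=x_{(0)}\ot S^{-1}(x_{(-1)})\cdot y. \]
Tensor products of algebras in $\ydH$ are always formed with $c$. Inside such a
product we abbreviate $x\ot1$ to $x$. Subobjects are meant in $\ydH$.

Let $\ff$ consist of all $\theta$-tuples of finite-dimensional irreducible
objects of $\ydH$. Let $M\in\ff$, and let
$B=\NA(M)=\NA(M_1\oplus\dots\oplus M_\theta)$, with coproduct
$\copr(x)=x^{(1)}\ot x^{(2)}$. It is $\N^\theta$-graded by $\deg M_i=\al_i$.
Let $p_\gamma$ be the projection onto $B_\gamma$, and $B(n)$ the component of
total degree $n$. By definition, $\cK(M)$ consists of the $\N^\theta$-graded
subobjects $E\subset B$ which are unital subalgebras with
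$\copr(E)\subset E\ot B$.

We recall some standard facts, see \cite[Sects.\,1,\,2]{AHS} or \cite{book}.
The \emph{skew derivations}
\[ \partial_j=(\id\ot p_{\al_j})\copr:B\to B\ot M_j \]
are morphisms in $\ydH$, and they satisfy the Leibniz rule
$\partial_j(xy)=\partial_j(x)y+x\partial_j(y)$ in $B\ot B$. Since $B$ is a
Nichols algebra,
\begin{equation}\label{eq:N}
B(n)\cap\textstyle\bigcap_j\ker\partial_j=0\quad\text{for all }n\ge1.
\end{equation}

For $v\in M_i$ and $x\in B$ let $(\ad v)(x)=vx-(v_{(-1)}\cdot x)v_{(0)}$. Let
$\pi_i=\sum_np_{n\al_i}$ be the Hopf algebra projection onto $\NA(M_i)$, and
\begin{align*}
K_i^M&=\{x\in B\mid(\id\ot\pi_i)\copr(x)=x\ot1\},\\
L_i^M&=\{x\in B\mid(\pi_i\ot\id)\copr(x)=1\ot x\}.
\end{align*}
These are graded subalgebras in $\ydH$. The first is stable under $\ad M_i$,
and
\begin{equation}\label{eq:K}
\copr(K_i^M)\subset B\ot K_i^M,\qquad K_i^M\cap\NA(M_i)=\fie1.
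\end{equation}
By the fundamental theorem on Hopf modules, multiplication gives isomorphisms
\begin{equation}\label{eq:Hopf}
K_i^M\ot\NA(M_i)\simeq B\simeq\NA(M_i)\ot L_i^M.
\end{equation}
The inverse of the first is
$x\mapsto x^{(1)}S_B(\pi_i(x^{(2)}))\ot\pi_i(x^{(3)})$, where $S_B$ is the
antipode of $B$. This formula shows that
\begin{equation}\label{eq:EK}
E=(E\cap K_i^M)\NA(M_i)\quad\text{if }M_i\subset E\in\cK(M).
\end{equation}

The next lemma is well known, compare \cite[Sect.\,2]{HSch} and
\cite[Sect.\,5]{HS}.

\begin{lemma}\label{le:basic}
Let $F\subset B$ be a subspace and $E\in\cK(M)$.
\begin{enumerate}
\item $F$ is a right coideal if and only if $\partial_j(F)\subset F\ot M_j$ for
all $j$.
\item If $E\ne\fie1$, then $E$ contains some $M_i$.
\item If $M_i\not\subset E$, then $E\subset L_i^M$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Necessity is clear. For the converse let $\rho_n:F\to(B/F)\ot B(n)$ be
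induced by $\copr$. Then $\rho_0=0$, and coassociativity gives
$(\id\ot\partial_j)\rho_n=(\rho_{n-1}\ot\id)\partial_j$. By \eqref{eq:N} and
induction, $\rho_n=0$ for all $n$.

(2) Let $n\ge1$ be minimal with $E\cap B(n)\ne0$. By \eqref{eq:N} we have
$E\cap B(n-1)\ne0$, so $n=1$. As $E$ is graded, $E\cap M_i\ne0$ for some $i$,
and $M_i$ is irreducible.

(3) By (2), $E\cap\NA(M_i)=\fie1$. Thus $\pi_i$ agrees with the counit on the
graded space $E$, and the claim follows from $\copr(E)\subset E\ot B$.
\end{proof}

\begin{lemma}\label{le:cone}
Let $\Gamma\subset\Z^\theta$ be a submonoid, and put
\[ B_\Gamma=\textstyle\bigoplus_{\gamma\in\Gamma}B_\gamma,\qquad
B[\Gamma]=\{x\in B\mid\copr(x)\in B_\Gamma\ot B\}. \]
Then $B[\Gamma]\in\cK(M)$, and $B[\Gamma]$ is the largest right coideal of $B$
contained in $B_\Gamma$.
\end{lemma}

\begin{proof}
Since $B_\Gamma\ot B$ is a graded subalgebra of $B\ot B$ in $\ydH$, its
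preimage is a graded subalgebra of $B$ in $\ydH$. It is a right coideal by
coassociativity, and lies in $B_\Gamma$ by the counit axiom. It clearly
contains every right coideal lying in $B_\Gamma$.
\end{proof}

\section{Reflections and their skew derivations}\label{sec:refl}

A tuple $M\in\ff$ is \emph{$i$-finite} if for each $j\ne i$ there is a largest
$n$ with $(\ad M_i)^n(M_j)\ne0$. Denote this number by $-a_{ij}^M$, and put
$a^M_{ii}=2$ and $s_i(\al_j)=\al_j-a^M_{ij}\al_i$. The \emph{reflection}
$M'=R_i(M)$ is given by
\[ M'_i=M_i^*,\qquad M'_j=(\ad M_i)^{-a^M_{ij}}(M_j)\quad(j\ne i). \]
For an $i$-finite tuple $M$ we use the notation
\[ V=M_i,\qquad B=\NA(M),\qquad B'=\NA(M'),\qquad K=K_i^M, \]
and we write $\partial'_j$ for the skew derivations of $B'$. The structure of
$V^*$ is the one for which the evaluation $V^*\ot V\to\fie$ is a morphism; in
particular $(h\cdot f)(v)=f(S(h)\cdot v)$. For $f\in V^*$ let
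$d_f=(fp_{\al_i}\ot\id)\copr:B\to B$. By \eqref{eq:K}, $d_f(K)\subset K$.

The following is the reflection theorem. Part (2) spells out the algebra
isomorphism $K\#\NA(V^*)\simeq B'$.

\begin{theor}[{\cite[Thms.\,3.8,\,3.12]{AHS}}]\label{th:AHS}
Let $M\in\ff$ be $i$-finite.
\begin{enumerate}
\item $M'$ lies in $\ff$ and is $i$-finite, $a^{M'}_{ij}=a^M_{ij}$ for all $j$,
and $R_i(M')\simeq M$.
\item There is an injective algebra map $K\to B'$ in $\ydH$ which is the
identity on $M'_j$ for $j\ne i$ and sends $K\cap B_\gamma$ into
$B'_{s_i(\gamma)}$. If we view it as an inclusion, then the multiplication
$K\ot\NA(V^*)\to B'$ is bijective, and
\begin{equation}\label{eq:fx}
fx-x_{(0)}\big(S^{-1}(x_{(-1)})\cdot f\big)=d_f(x)
\quad\text{in $B'$ for all }f\in V^*,\ x\in K.
\end{equation}
\end{enumerate}
\end{theor}

From now on $K$ is a subalgebra of both $B$ and $B'$. The symbol $\copr$ always
means the coproduct of $B$. Choose dual bases $(v_a)$ of $V$ and $(v^a)$ of
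$V^*$, and let
\[ t=\textstyle\sum_av_a\ot v^a\in B\ot B',\qquad
[x,t]=xt-tx\in B\ot V^*\quad(x\in B). \]
The element $t$ is $H$-invariant and $H$-coinvariant. Hence $x\mapsto[x,t]$ is
a morphism in $\ydH$, and $(\id\ot c)(t\ot x)=(c^{-1}\ot\id)(x\ot t)$. Viewing
$\mathrm{ad}$ as a map $V\ot B\to B$, we obtain
$[x,t]=-\sum_a\mathrm{ad}(c^{-1}(x\ot v_a))\ot v^a$. So for subobjects $F,G$ of
$B$,
\begin{equation}\label{eq:ad}
[F,t]\subset G\ot V^*\iff(\ad V)(F)\subset G.
\end{equation}

\begin{propo}\label{pr:der}
Let $x\in K$. Then $\partial'_j(x)\in K\ot M'_j$ for all $j$, and
\[ \partial'_i(x)=[x,t],\qquad
\partial'_j(x)=(\id\ot p_{s_i(\al_j)})\copr(x)\quad(j\ne i). \]
\end{propo}

\begin{proof}
For $j\ne i$ we have $K\cap B_{s_i(\al_j)}=M'_j$ by Thm.~\ref{th:AHS}(2). So by
\eqref{eq:K} the right-hand sides define morphisms $D_j:K\to B\ot M'_j$,
$1\le j\le\theta$. Let $C$ be the subobject of all $x\in K$ such that, for
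every $j$, the elements $D_j(x)$ and $\partial'_j(x)$ lie in $K\ot M'_j$ and are
equal.

All $D_j$ satisfy the Leibniz rule. This is clear for the commutator $D_i$. For
$j\ne i$ it holds since, by \eqref{eq:K}, $s_i(\al_j)\in\al_j+\N\al_i$ is not a
sum of two nonzero degrees of $K\subset B$. Thus $C$ is a subalgebra.

Let $k\ne i$ and $x\in M'_k$. Then $D_i(x)=0$ by \eqref{eq:ad}, because
$(\ad V)(M'_k)=0$. For $j\ne i$ we have $D_j(x)=\delta_{jk}1\ot x$ by degrees.
Hence $M'_k\subset C$.

Next let $x\in C$ and $f\in V^*$. We claim that both $D=D_j$ and
$D=\partial'_j$ satisfy
\begin{equation}\label{eq:Dd}
D(d_f(x))=(d_f\ot\id)D(x)+\delta_{ij}(c-c^{-1})(f\ot x).
\end{equation}

For $D=D_j$, $j\ne i$, this is coassociativity.

For $D=D_i$ put $\hat d_f=d_f\ot\id$. Since $\copr\ot\id$ is an algebra map,
\[ \hat d_f(ab)=\hat d_f(a)\,b+a_{(0)}\,\hat d_{S^{-1}(a_{(-1)})\cdot f}(b)
\quad\text{for all }a,b\in B\ot B'. \]
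As $\hat d_f(t)=1\ot f$ and $t$ is coinvariant, it follows that
\[ \hat d_f(xt)=d_f(x)\,t+c^{-1}(f\ot x),\qquad
\hat d_f(tx)=c(f\ot x)+t\,d_f(x). \]
The difference of these equations is \eqref{eq:Dd}.

For $D=\partial'_j$ apply the Leibniz rule to \eqref{eq:fx}. The two terms in
which $\partial'_j$ acts on the factor from $V^*$ give
$\delta_{ij}(c-c^{-1})(f\ot x)$. Write $\partial'_j(x)=\sum y\ot z$ with
$y\in K$. Since $\partial'_j$ is $H$-colinear, the other two terms give
\begin{align*}
&\sum fy\ot z-\sum(y_{(0)}\ot z_{(0)})
\big(S^{-1}(y_{(-1)}z_{(-1)})\cdot f\ot1\big)\\
&\qquad=\sum\big(fy-y_{(0)}(S^{-1}(y_{(-1)})\cdot f)\big)\ot z
=\sum d_f(y)\ot z.
\end{align*}

This proves \eqref{eq:Dd}, and so $d_f(C)\subset C$. By \eqref{eq:fx},
$C\NA(V^*)$ is then a subalgebra of $B'$. It contains all $M'_j$, so it equals
$B'\simeq K\ot\NA(V^*)$. Hence $C=K$.
\end{proof}

A tuple $M\in\ff$ \emph{admits all reflections} if all iterated reflections
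$N=R_{i_n}\cdots R_{i_1}(M)$, $n\ge0$, are defined. Their isomorphism classes
$[N]$, with $r_i([N])=[R_i(N)]$ and the matrices $(a_{ij}^N)$, then form a
Cartan scheme \cite{AHS}, \cite[Thm.\,6.10]{HSroot}. Its Weyl groupoid $\Wg(M)$
is connected. Each such $N$ admits all reflections, and $\Wg(N)=\Wg(M)$.

\begin{propo}\label{pr:ab}
If $M$ admits all reflections, then $\Wg(M)$ satisfies conditions \textup{(a)}
and \textup{(b)} of Prop.~\ref{pr:W}.
\end{propo}

\begin{proof}
Let $G$ be the Grothendieck ring of finite-dimensional objects of $\ydH$,
tensored with $\mathbb Q$. It is commutative because of the braiding, and the
classes of the irreducible objects form a basis. For an object $[N]$ of
$\Wg(M)$ define $h^N_\gamma\in G$ by
\[ \log\sum_\gamma[\NA(N)_\gamma]z^\gamma=\sum_\gamma h^N_\gamma z^\gamma
\quad\text{in }G[[z_1,\dots,z_\theta]], \]
with $h^N_\gamma=0$ unless $\gamma>0$. Then $h^N_{\al_i}=[N_i]$. Compare the
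factorizations $\NA(N)\simeq K_i^N\ot\NA(N_i)$ and
$\NA(R_i(N))\simeq K_i^N\ot\NA(N_i^*)$. The second factors contribute to the
logarithm only in degrees in $\Z\al_i$, and the two gradings of $K_i^N$ differ
by $s_i$. Hence
\begin{equation}\label{eq:h}
h^{R_i(N)}_{s_i(\gamma)}=h^N_\gamma\quad
\text{for all }\gamma\in\Z^\theta\setminus\Z\al_i.
\end{equation}

Let $w:[P]\to[N]$ be a morphism and $\beta=w(\al_j)$. We claim that
\begin{equation}\label{eq:hP}
h^N_\beta=[P_j]\quad\text{or}\quad h^N_{-\beta}=[P_j^*].
\end{equation}
This holds for $w=\id$. Suppose that it holds for $w$. If $\beta\ne\pm\al_i$,
then it holds for $s_iw$ by \eqref{eq:h}. If $\beta=\al_i$, then
$N_i\simeq P_j$, so $h^{R_i(N)}_{-s_i(\beta)}=[N_i^*]=[P_j^*]$. If
$\beta=-\al_i$, then $N_i\simeq P_j^*$, so
$h^{R_i(N)}_{s_i(\beta)}=[P_j^{**}]=[P_j]$. The claim follows by induction.

By \eqref{eq:hP}, $\beta>0$ or $\beta<0$, which is (a). If $w$ acts trivially,
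then \eqref{eq:hP} says that $[N_j]=[P_j]$ for all $j$, which is (b).
\end{proof}

\section{Right coideal subalgebras under reflections}\label{sec:tau}

We keep the notation of Sect.~\ref{sec:refl}.

\begin{theor}\label{th:tau}
Let $M\in\ff$ be $i$-finite. Every $F\in\cK(M')$ with $V^*\not\subset F$ is
contained in $K$, and
\[ \tau_i:\{F\in\cK(M')\mid V^*\not\subset F\}\to
\{E\in\cK(M)\mid V\subset E\},\quad F\mapsto F\NA(V), \]
is an isomorphism of ordered sets, with inverse $E\mapsto E\cap K$.
\end{theor}

\begin{proof}
By Prop.~\ref{pr:der} and Lemma~\ref{le:basic}(1), $K\in\cK(M')$. Since
$V^*\not\subset K$, Lemma~\ref{le:basic}(3) gives $K\subset L_i^{M'}$. Both
spaces have the same Hilbert series, because
$K\ot\NA(V^*)\simeq B'\simeq\NA(V^*)\ot L_i^{M'}$. So $K=L_i^{M'}$, and the
first claim follows from Lemma~\ref{le:basic}(3).

Let $V\subset E\in\cK(M)$. The formulas in Prop.~\ref{pr:der} show that
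$\partial'_j(E\cap K)$ lies in $E\ot M'_j$ and in $K\ot M'_j$. Hence
$E\cap K\in\cK(M')$ by Lemma~\ref{le:basic}(1).

Conversely, let $F\in\cK(M')$ with $F\subset K$, and put $E=F\NA(V)$. Since
$[F,t]=\partial'_i(F)\subset F\ot V^*$, we have $(\ad V)(F)\subset F$ by
\eqref{eq:ad}. So $E$ is a graded subalgebra of $B$ in $\ydH$. To see that it
is a right coideal, it suffices to show that $\copr(F)\subset E\ot K$.

In $B\ot B\ot B'$ we have $(\copr\ot\id)(t)=t_{13}+1\ot t$, where
$t_{13}=\sum_av_a\ot1\ot v^a$. The element $1\ot t$ commutes with $B\ot1\ot1$,
since $t$ is coinvariant. Hence for all $x\in K$,
\begin{equation}\label{eq:mixed}
(\id\ot\partial'_j)\copr(x)
=(\copr\ot\id)\partial'_j(x)-\delta_{ij}\,[\copr(x)\ot1,t_{13}].
\end{equation}
Indeed, for $j=i$ apply the algebra map $\copr\ot\id$ to
$\partial'_i(x)=[x,t]$, and for $j\ne i$ use Prop.~\ref{pr:der} and
coassociativity.

Let $K(n)=K\cap B'(n)$, and let $\copr_n:K\to B\ot K(n)$ be the corresponding
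component of $\copr$. We show by induction that $\copr_n(F)\subset E\ot K(n)$.
For $n=0$ this holds as $\copr_0(x)=x\ot1$. Let $n\ge1$ and $x\in F$. Since the
$K(m)$ are subobjects, multiplication by $t_{13}$ preserves the degree of the
middle tensor factor. So the part of \eqref{eq:mixed} with middle factor in
$K(n-1)$ reads
\[ (\id\ot\partial'_j)\copr_n(x)=(\copr_{n-1}\ot\id)\partial'_j(x)
-\delta_{ij}\,[\copr_{n-1}(x)\ot1,t_{13}]. \]
The right-hand side lies in $E\ot K\ot M'_j$ by the induction hypothesis,
because $\partial'_j(x)\in F\ot M'_j$ and $E$ is a subalgebra in $\ydH$
containing $V$. Thus the image of $\copr_n(x)$ in $(B/E)\ot B'(n)$ is
annihilated by all $\id\ot\partial'_j$. It vanishes by \eqref{eq:N} for $B'$.
Therefore $E\in\cK(M)$.

The two maps preserve inclusions, and they are inverse to each other by
\eqref{eq:Hopf} and \eqref{eq:EK}.
\end{proof}

\begin{corol}\label{co:refl}
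Let $M\in\ff$. If $\cK(M)$ is finite, then $M$ admits all reflections.
\end{corol}

\begin{proof}
Suppose that $i\ne j$ and that there are elements
$0\ne x_n\in(\ad M_i)^n(M_j)$ for all $n\ge0$. Let
$\Gamma_n=\N\al_i+\N(\al_j+n\al_i)$. Since $x_n\in K_i^M$, \eqref{eq:K} gives
$\copr(x_n)\in x_n\ot1+\NA(M_i)\ot B$. So $x_n\in B[\Gamma_n]$, whereas
$x_n\notin B[\Gamma_m]$ for $m>n$. This contradicts the finiteness of $\cK(M)$.
Hence $M$ is $i$-finite for all $i$. Applying Thm.~\ref{th:tau} to $M$ and to
$R_i(M)$, and using $R_i^2(M)\simeq M$, we get $\#\cK(R_i(M))=\#\cK(M)$. So the
argument can be iterated.
\end{proof}

\section{The right coideal subalgebra of a morphism}\label{sec:main}

\begin{defin}
Let $M\in\ff$ admit all reflections, and let $w\in\Hom(\Wg(M),[M])$. With the
notation of Lemma~\ref{le:cone} we put
\[ E^M(w)=\NA(M)[\Gamma(w)]\in\cK(M). \]
\end{defin}

Note that $E^M(\id)=\fie1$. By Prop.~\ref{pr:ab} we may use Prop.~\ref{pr:W}
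for $\Wg(M)$. The inductions below run over all tuples admitting all
reflections at once.

\begin{lemma}\label{le:rec}
Let $M\in\ff$ admit all reflections, and let $w\in\Hom(\Wg(M),[M])$. Then
$M_i\subset E^M(w)$ if and only if $\al_i\in\Lambda(w)$. In this case
\[ E^M(w)=\tau_i\big(E^{R_i(M)}(s_iw)\big). \]
\end{lemma}

\begin{proof}
The first claim holds since $\fie1+M_i$ is a right coideal. Let
$\al_i\in\Lambda(w)$. Then $\al_i\notin\Lambda(s_iw)$. So $E^{R_i(M)}(s_iw)$
lies in the domain of $\tau_i$, and $E^M(w)$ lies in its range. Since
$\al_i\in\Gamma(w)$ and $\Gamma(s_iw)=s_i\Gamma(w)$, each $F$ in the domain
satisfies
\[ \tau_i(F)\subset B_{\Gamma(w)}\iff F\subset B_{\Gamma(w)}
\iff F\subset B'_{\Gamma(s_iw)}. \]
As $\tau_i$ is an isomorphism of ordered sets, it matches the largest elements
with these properties.
\end{proof}

\begin{propo}\label{pr:PBW}
Let $M\in\ff$ admit all reflections. Let $w=\id_{[M]}s_{i_1}\cdots s_{i_m}$
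with $\ell(w)=m$, and put
$\beta_k=\id_{[M]}s_{i_1}\cdots s_{i_{k-1}}(\al_{i_k})$. Then
$\Lambda(w)=\{\beta_1,\dots,\beta_m\}$, and there are subobjects
$M_{\beta_k}\subset\NA(M)_{\beta_k}$ with the following properties.
\begin{enumerate}
\item $M_{\beta_k}$ depends only on $i_1,\dots,i_k$, and is isomorphic to the
irreducible object $R_{i_{k-1}}\cdots R_{i_1}(M)_{i_k}$.
\item The subalgebra $\fie\langle M_{\beta_k}\rangle$ is isomorphic to
$\NA(M_{\beta_k})$ as a graded algebra in $\ydH$.
\item Multiplication is an isomorphism of graded objects in $\ydH$
\[ \fie\langle M_{\beta_m}\rangle\ot\dots\ot\fie\langle M_{\beta_1}\rangle
\to E^M(w). \]
\end{enumerate}
\end{propo}

\begin{proof}
The case $m=0$ is clear. Let $m\ge1$ and $i=i_1$. Since $\ell(s_iw)<\ell(w)$,
Prop.~\ref{pr:W} gives $\Lambda(w)=\{\al_i\}\sqcup s_i\Lambda(s_iw)$. By
Lemma~\ref{le:rec} and \eqref{eq:Hopf}, $F=E^{R_i(M)}(s_iw)$ is a subalgebra of
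$K$, and the multiplication $F\ot\NA(M_i)\to E^M(w)$ is bijective. Put
$M_{\beta_1}=M_i$, and let $M_{\beta_2},\dots,M_{\beta_m}$ be the subobjects of
$F$ given by the induction hypothesis. They have the stated degrees in $B$ by
Thm.~\ref{th:AHS}(2).
\end{proof}

\begin{theor}\label{th:main}
Let $M\in\ff$ admit all reflections, and consider the map
\[ \varkappa^M:\Hom(\Wg(M),[M])\to\cK(M),\quad w\mapsto E^M(w). \]
\begin{enumerate}
\item $E^M(w)\subset E^M(w')$ if and only if $w\le_Dw'$. In particular,
$\varkappa^M$ is injective.
\item If $w\le_Dw'$, then $E^M(w')$ is a free right $E^M(w)$-module.
\item An element $E\in\cK(M)$ lies in the image of $\varkappa^M$ if and only if
the set $\Lambda(E)=\{\beta\in\rs_+^{[M]}\mid E_\beta\ne0\}$ is finite.
\end{enumerate}
\end{theor}

\begin{proof}
(1) By Prop.~\ref{pr:PBW}, the algebra $E^M(w)$ is generated by nonzero
homogeneous subspaces whose degrees are the elements of $\Lambda(w)$. So by
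Lemma~\ref{le:cone} it lies in $E^M(w')$ if and only if
$\Lambda(w)\subset\Gamma(w')$, that is, $\Lambda(w)\subset\Lambda(w')$. Now
apply Prop.~\ref{pr:W}(3).

(2) Extend a reduced expression of $w$ to one of $w'$ and use
Prop.~\ref{pr:PBW}.

(3) The set $\Lambda(E^M(w))\subset\Lambda(w)$ is finite. For the converse we
use induction on $\#\Lambda(E)$. If $E=\fie1$, then $E=E^M(\id)$. Otherwise
$M_i\subset E$ for some $i$ by Lemma~\ref{le:basic}(2), and $E=\tau_i(F)$ with
$F=E\cap K$. By \eqref{eq:K},
$s_i\Lambda(F)\subset\Lambda(E)\setminus\{\al_i\}$. So by induction
$F=E^{R_i(M)}(v)$ for some $v$. Since $M_i^*\not\subset F$, we have
$\al_i\notin\Lambda(v)$, and hence $\al_i\in\Lambda(s_iv)$.
Lemma~\ref{le:rec} now gives $E=E^M(s_iv)$.
\end{proof}

\begin{theor}\label{th:finite}
For $M\in\ff$ the following conditions are equivalent.
\begin{enumerate}
\item The set $\cK(M)$ is finite.
\item $M$ admits all reflections and the groupoid $\Wg(M)$ is finite.
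\item $M$ admits all reflections and has only finitely many real roots.
\end{enumerate}
If they hold, then the real roots form a finite root system, and $\varkappa^M$
is an isomorphism of ordered sets. Moreover $\NA(M)=E^M(w_0)$ for the longest
element $w_0$ of $\Hom(\Wg(M),[M])$, so that Prop.~\ref{pr:PBW} decomposes
$\NA(M)$ into a tensor product of Nichols algebras of irreducible objects.
\end{theor}

\begin{proof}
Since $\Wg(M)$ is connected, it is finite if and only if $\Hom(\Wg(M),[M])$ is.
So (1) implies (2) by Cor.~\ref{co:refl} and Thm.~\ref{th:main}(1). Clearly (2)
implies (3). Assume (3). Then $\Hom(\Wg(M),[M])$ is finite by
Prop.~\ref{pr:W}(3), and $\varkappa^M$ is an isomorphism of ordered sets by
Thm.~\ref{th:main}. This gives (1). The preimage of $\NA(M)$ is the largest
element in the Duflo order, hence the unique longest one. The root system
axioms hold by Props.~\ref{pr:W} and \ref{pr:ab}.
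\end{proof}

\begin{remar}
For a reduced expression, the recursion in Lemma~\ref{le:rec} is the definition
of $E^M(w)$ in \cite{HS}. So $\varkappa^M$ is the map constructed there.

A further equivalent condition in \cite[Thm.\,6.15]{HS} is that $M$ admits all
reflections and admissible sequences have bounded length. Here
$(i_1,\dots,i_m)$ is admissible if $\beta_k\ne-\beta_l$ for all $k<l$. Reduced
expressions are admissible, as their $\beta_k$ are positive. Conversely, if
$(i_1,\dots,i_m)$ is admissible, then $v=s_{i_2}\cdots s_{i_m}$ is reduced by
induction and $\al_{i_1}\notin\Lambda(v)$ by Prop.~\ref{pr:PBW}, so
$\ell(s_{i_1}v)=m$. Hence that condition is a rewording of (2).
\end{remar}

We turn to the bosonization $A=\NA(M)\#H$, with coproduct
$a\mapsto a_{(1)}\ot a_{(2)}$ and projection $\pi_H:A\to H$. It is a left
$H$-comodule via $a\mapsto\pi_H(a_{(1)})\ot a_{(2)}$.

\begin{corol}\label{co:bos}
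Let $M\in\ff$ admit all reflections, and let $\Wg(M)$ be finite. Then
$w\mapsto E^M(w)\#H$ is an isomorphism of ordered sets from $\Hom(\Wg(M),[M])$
to the set of those $\N^\theta$-graded right coideal subalgebras of $A$ which
contain $H$ and are left $H$-subcomodules. The last condition is automatic if
all $M_i$ are one-dimensional.
\end{corol}

\begin{proof}
If $E\in\cK(M)$, then $E\#H$ has the stated properties. Conversely, let
$C\supset H$ be a graded right coideal subalgebra of $A$, and $E=C\cap B$. The
projection $\vartheta:A\to B$, $a\mapsto a_{(1)}S(\pi_H(a_{(2)}))$, maps $C$
into $E$. For $a\in A$, $x\in B$ and $h\in H$ we have
\[ a=\vartheta(a_{(1)})\pi_H(a_{(2)}),\quad
\copr(x)=\vartheta(x_{(1)})\ot x_{(2)},\quad h\cdot x=h_{(1)}xS(h_{(2)}). \]
So $C=E\#H$, and $E$ is a graded subalgebra, a right coideal and an
$H$-submodule of $B$. The left coaction of $A$ restricts to that of $B$, so
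$E\in\cK(M)$ if $C$ is a subcomodule. If all $M_i$ are one-dimensional, then
$H$ coacts on each $B_\gamma$ by a group-like element, and $E\in\cK(M)$ in any
case. Now apply Thm.~\ref{th:finite}.
\end{proof}

\begin{remar}\label{re:bos}
The subcomodule condition is absent from the introduction, Prop.\,2.3(ii) and
Cor.\,6.17 of \cite{HS}, but it is necessary. Let $H=\mathbb C\mathbb S_3$ and
$\theta=1$. Let $M_1$ have a basis $(x_\sigma)$ indexed by the transpositions,
with coaction $x_\sigma\mapsto\sigma\ot x_\sigma$ and action
$g\cdot x_\sigma=\mathrm{sgn}(g)x_{g\sigma g^{-1}}$. Then $M_1$ is irreducible,
and $\Hom(\Wg(M),[M])=\{\id,s_1\}$. The element $x=\sum_\sigma x_\sigma$ spans
an $H$-submodule, and its coproduct in $A$ is
$x\ot1+\sum_\sigma\sigma\ot x_\sigma$. Hence $\mathbb C\langle x\rangle\#H$ is
a graded right coideal subalgebra of $A$ containing $H$, and it differs from
both $H$ and $A$.
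\end{remar}

\section{The case of $U^{\ge0}$}\label{sec:U}

Let $\mathfrak g$ be a complex semisimple Lie algebra with simple roots
$\al_1,\dots,\al_\theta$, Cartan matrix $(a_{ij})$ and Weyl group $W$. Let
$U=U_q(\mathfrak g)$ be as in \cite[Ch.\,4]{J}, where $q$ is not a root of
unity. Then $U^{\ge0}=U^+\#U^0$, and $U^+=\NA(M)$ for the tuple
$M=(\fie E_1,\dots,\fie E_\theta)$ over $H=U^0$, with braiding
$c(E_j\ot E_k)=q^{(\al_j,\al_k)}E_k\ot E_j$.

One has $(\ad E_i)^n(E_j)\ne0$ if and only if $n\le-a_{ij}$, so
$a^M_{ij}=a_{ij}$. The tuple $R_i(M)$ consists of one-dimensional objects with
braiding matrix $q^{(s_i\al_j,s_i\al_k)}=q^{(\al_j,\al_k)}$. Since the Cartan
integers depend only on this matrix, $M$ admits all reflections, and all Cartan
matrices of $\Wg(M)$ equal $(a_{ij})$. By condition (b), see
Prop.~\ref{pr:ab}, the action on $\Z^\theta$ therefore identifies
$\Hom(\Wg(M),[M])$ with $W$, together with its length function and Duflo order.

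We use the following facts from \cite[6.12,\,6.13,\,8.24,\,8.29,\,8.30]{J}.
There is a bilinear form $\langle\,,\rangle:U^-\times U^+\to\fie$ such that
$\langle U^-_{-\gamma},U^+_{\gamma'}\rangle=0$ for $\gamma\ne\gamma'$ and
\begin{equation}\label{eq:pair}
\langle yy',x\rangle=\langle y,x^{(1)}\rangle\langle y',x^{(2)}\rangle.
\end{equation}
A reduced expression $s_{i_1}\cdots s_{i_n}$ of the longest element of $W$
gives an enumeration $\beta_1,\dots,\beta_n$ of the positive roots, and
Lusztig's root vectors $E_{\beta_k}\in U^+_{\beta_k}$ and
$F_{\beta_k}\in U^-_{-\beta_k}$. For $a\in\N^n$ put
\[ \mathbf E^a=E_{\beta_n}^{a_n}\cdots E_{\beta_1}^{a_1},\qquad
\mathbf F^a=F_{\beta_n}^{a_n}\cdots F_{\beta_1}^{a_1}. \]
The $\mathbf E^a$ form a basis of $U^+$, and
$\langle\mathbf F^a,\mathbf E^b\rangle\ne0$ if and only if $a=b$. Given
$w\in W$ of length $m$, the expression can be chosen such that
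$w=s_{i_1}\cdots s_{i_m}$. Then $U^+[w]$ is the span of the $\mathbf E^a$ with
$a_k=0$ for all $k>m$.

\begin{theor}\label{th:U}
We have $E^M(w)=U^+[w]$ for all $w\in W$. Hence $w\mapsto U^+[w]U^0$ is an
isomorphism of ordered sets from $(W,\le_D)$ onto the right coideal subalgebras
of $U^{\ge0}$ which contain $U^0$.
\end{theor}

\begin{proof}
Let $x\in E^M(w)$, and let $a\in\N^n$ with $a_k\ne0$ for some $k>m$. For the
largest such $k$ we have $\mathbf F^a\in F_{\beta_k}U^-$ and
$\beta_k\notin\Gamma(w)$. So $\langle\mathbf F^a,x\rangle=0$ by \eqref{eq:pair},
and $\mathbf E^a$ does not occur in $x$. Thus $E^M(w)\subset U^+[w]$. Each
$M_{\beta_k}$ in Prop.~\ref{pr:PBW} is one-dimensional with braiding
$q^{(\al_{i_k},\al_{i_k})}$, so its Nichols algebra is a polynomial ring.
Therefore both spaces have the Hilbert series
$\prod_{k\le m}(1-z^{\beta_k})^{-1}$, and they are equal.

A subalgebra of $U^{\ge0}$ containing $U^0$ is stable under the adjoint action
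of $U^0$. This action separates the degrees since $q$ is not a root of unity,
so the subalgebra is graded. The second claim now follows from
Cor.~\ref{co:bos}.
\end{proof}

\end{document}
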